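\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{Mott law as lower bound:\\ a short proof by a stationary flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Nn}{{\mathcal N}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\maketitle

\begin{abstract}
Mott's random walk hops between the points of a stationary ergodic point
process in $\RR^d$ carrying independent energy marks. Faggionato,
Schulz-Baldes and Spehner proved that it converges under diffusive scaling to
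a Brownian motion and that, for $d\geq 2$ and under a density or a mixing
hypothesis, Mott's law bounds the diffusion matrix from below. We give a short
proof of both statements, which needs only a second moment of the point
process. The lower bound follows from the Cauchy--Schwarz inequality applied
to one explicit divergence-free flow, whose energy is estimated by counting
paths. Finite resistor networks, stochastic domination and estimates on
disjoint crossings are not used.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Main result}

We begin with the model, in the notation of \cite{FSS}. Let $\hat\Pp$ be the
law of a stationary ergodic simple point process $\hat\xi$ on $\RR^d$. We
regard $\hat\xi$ both as a locally finite set and as a counting measure. Put
$C_N=[-N/2,N/2]^d$ and
$\rho_\kappa=\EE_{\hat\Pp}(\hat\xi(C_1)^\kappa)$. The intensity $\rho=\rho_1$
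is assumed positive. Each $x\in\hat\xi$ receives an energy $E_x\in[-1,1]$, and
given $\hat\xi$ the energies are independent with common law $\nu$. The marked
configuration is called $\xi$, its law $\Pp$, and the corresponding Palm
distribution $\Pp_0$.

For a configuration $\xi$ with $0\in\hat\xi$, let $\PP^\xi_0$ be the law of
the continuous-time random walk $(X_t)_{t\geq0}$ on $\hat\xi$ which starts at
$0$ and has jump rates
\begin{equation}\label{eq-rates}
c_{x,y}(\xi)\;=\;\exp\bigl(-|x-y|-\beta(|E_x-E_y|+|E_x|+|E_y|)\bigr)\;,
\qquad x\neq y\;.
\end{equation}
Here $\beta>0$, and we set $c_{x,x}=0$. The diffusion matrix is the symmetric
matrix $D$ given by
\begin{equation}\label{eq-D}
(a\cdot Da)\;=\;\lim_{t\to\infty}\frac1t\;
\EE_{\Pp_0}\EE_{\PP^\xi_0}\bigl((a\cdot X_t)^2\bigr)\;,\qquad a\in\RR^d\;.
\end{equation}
Its lower bound requires one of the two hypotheses of \cite{FSS}. In the
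second, $\Ff_B$ is the $\sigma$-algebra generated by the restriction of
$\hat\xi$ to $B\subset\RR^d$.

\medskip

\noindent (H1) {\it There are $\rho'>0$ and $N_0$ such that,
$\hat\Pp$-a.s., $\hat\xi(C_N)\geq\rho'N^d$ for all $N\geq N_0$.}

\medskip

\noindent (H2) {\it For some $c,\delta>0$ and some function $h$ with
$0\leq h(r)\leq c\,(1+r^{2d+7+\delta})^{-1}$, one has for all
$r_2\geq r_1>1$ and all $A\in\Ff_{C_{r_1}}$}
$$
\bigl|\hat\Pp(A\,|\,\Ff_{\RR^d\setminus C_{r_2}})-\hat\Pp(A)\bigr|
\;\leq\;r_1^d\,r_2^{d-1}\,h(r_2-r_1)\;,\qquad\hat\Pp\text{-a.s.}
$$

\begin{theo}\label{theo-Mott}
Assume $\rho_2<\infty$.

\smallskip

\noindent{\rm (i)} In any dimension $d\geq1$, the walk does not explode for
$\Pp_0$-almost every $\xi$, and the limit \eqref{eq-D} exists and is finite.
Let $W_D$ be a Brownian motion with covariance matrix $D$. For every bounded
continuous function $F$ on the Skorohod space $D([0,\infty),\RR^d)$,
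\begin{equation}\label{eq-IP}
\lim_{\varepsilon\to0}\;
\EE_{\PP^\xi_0}\Bigl(F\bigl((\varepsilon X_{t/\varepsilon^2})_{t\geq0}\bigr)\Bigr)
\;=\;\EE\bigl(F(W_D)\bigr)\qquad\text{in $\Pp_0$-probability.}
\end{equation}

\noindent{\rm (ii)} Let $d\geq2$ and let {\rm (H1)} or {\rm (H2)} hold. Assume
that, for some $\alpha>-1$ and $c_0>0$,
\begin{equation}\label{eq-nu}
\nu([-E,E])\;\geq\;c_0\,E^{1+\alpha}\;,\qquad 0<E\leq1\;,
\end{equation}
and put $\gamma=\frac{\alpha+1}{\alpha+1+d}$. Then for every $\beta_0>0$ there
are $c_1,c_2>0$ such that
\begin{equation}\label{eq-Mott}
D\;\geq\;c_1\,\beta^{-(d-2)\gamma}\,\exp(-c_2\,\beta^{\gamma})\;{\bf 1}_d
\qquad\text{for all }\beta\geq\beta_0\;.
\end{equation}
\end{theo}

This contains the main result of Faggionato, Schulz-Baldes and Spehner
\cite[Theorem~1]{FSS}. They assume $\rho_{12}<\infty$ and that $\xi$ almost
surely has no period.\footnote{They also note that aperiodicity is automatic
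when $\nu$ is not a Dirac measure. Indeed, a period $x\neq0$ forces the marks
to be constant on a progression $y+\ZZ x\subset\hat\xi$. Given $\hat\xi$,
there are at most countably many such progressions, and on each of them this
has probability zero.} Their prefactor is $\beta^{-d\gamma}$. The larger
prefactor in \eqref{eq-Mott} is the one they announce on the basis of formal
scaling, although the difference can be absorbed into $c_2$. A restriction
such as $\beta\geq\beta_0$ is implicit in their statement, since their bound
diverges as $\beta\downarrow0$ while $D$ stays bounded (take $f=0$ in
\eqref{eq-var} below). That $\alpha>-1$ suffices was noted in \cite{FM}.

\subsection{Physical background and earlier work}

The walk is an effective description of an electron which moves, with the help
of phonons, between localized states of a disordered solid \cite{AHL,SE}. The
exponent $\gamma$ comes from Mott's optimization. States with energy in
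$[-E,E]$ are a distance of order $E^{-(1+\alpha)/d}$ apart, so the logarithm
of the rate of a jump between neighboring ones is of order
$-E^{-(1+\alpha)/d}-\beta E$. The best choice of $E$ makes both terms of order
$\beta^\gamma$. To turn this into a lower bound, one has to show that such
jumps carry a macroscopic current, although the set of low-energy states has
arbitrarily large holes. Ambegaokar, Halperin and Langer \cite{AHL} recognized
this as a percolation problem.

In \cite{FSS}, part (i) is deduced from the general theory of \cite{KV,DFGW}
after a study of the generator and of the moments of the walk. For part (ii),
$D$ is compared with the diffusion matrix of a thinned model, then with those
of periodic approximants, and so with the conductances of finite resistor
networks. These are estimated by stochastic domination and by the number of
disjoint crossings of a large box in supercritical site percolation.

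Later work went further in several directions. Faggionato and Mathieu
\cite{FM} proved the corresponding upper bound. Caputo, Faggionato and
Prescott \cite{CFP} obtained an almost sure invariance principle under other
assumptions on the point process. Faggionato developed homogenization for the
walk and for the resistor network under the moment condition $\rho_2<\infty$
\cite{F1,F2}, and identified the constant in Mott's law for Poisson processes
\cite{F3}. The lower bound in \cite{F3} again passes through finite networks
and disjoint crossings, now with estimates valid down to the percolation
threshold \cite{FH}. Our argument gives neither the sharp constant nor almost
sure convergence.

\subsection{Overview}

The variational formula for $D$ is an infimum over potentials. By Thomson's
principle, a lower bound should therefore come from a single stationary
divergence-free flow of nonzero mean and finite energy. We build such a flow
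on a planar array of cubes, calling a cube bad if it contains no point of low
energy. In the plane, the rotated gradient of any function on the faces of the
lattice is divergence-free. It vanishes on the edges touching a bad cube if the
function is constant on each cluster of faces joined across such edges. We
take the function which assigns to a face \emph{the height of the highest face
of its cluster}. The resulting flow has mean $(1,0)$ by stationarity, and a
Peierls estimate bounds its energy. This replaces Sections 4 to 6 of
\cite{FSS}. No infinite-volume limit of networks has to be taken, and no
isotropy is needed.

The cubes and the final optimization are those of \cite{FSS}. Rotating a
gradient into a current is the planar duality of Keller and Dykhne
\cite{Kel,Dyk}. The extreme coordinate of a cluster was used as a test
\emph{potential} for the upper bound in \cite[Section~3]{FM}, following
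\cite{PR}. Here it is moved to the dual lattice and serves as a stream
function. To our knowledge, the lower bound has not been proved in this way
before.

The proof of part (i) is assembled from known ideas. These are the environment
viewed from the particle and the martingale approximation \cite{KV,DFGW,Gol},
the construction of the martingale by an orthogonal projection \cite{Koz,MP},
and the forward--backward decomposition of Lyons and Zheng \cite{LZ} (see
\cite{Wu} for additive functionals and \cite{BBOS} for long-range conductances
on $\ZZ^d$). Applied directly to sums over jumps, they require neither the
generator nor a priori moments of $X_t$. We never recover the walk from the
environment process, so periodic configurations cause no difficulty. Apart
from textbook facts on point processes and Markov chains, we use only the
ergodic theorem, Doob's inequality and the martingale central limit theorem.

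Section~\ref{sec-env} collects the facts on the Palm distribution, which are
proved in Appendix~\ref{app-Palm}. Section~\ref{sec-var} proves
Theorem~\ref{theo-Mott}(i) and the variational formula. The flow is
constructed in Section~\ref{sec-flow}, and Section~\ref{sec-perc} concludes
the proof of Theorem~\ref{theo-Mott}(ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The random environment}\label{sec-env}

Let $\Nn$ be the space of marked configurations and
$\Nn_0=\{\xi\in\Nn:0\in\hat\xi\}$. Translations act by
$S_x\xi=\{(y-x,E_y):y\in\hat\xi\}$, and $\chi$ denotes an indicator function.
The rates are symmetric and covariant:
\begin{equation}\label{eq-cov}
c_{x,y}(\xi)\;=\;c_{y,x}(\xi)\;=\;c_{x-z,y-z}(S_z\xi)\;.
\end{equation}
We use three standard facts on point processes \cite[Chapters 10 and 12]{DVJ}.
First, independent marking preserves stationarity and ergodicity, so $\Pp$ has
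both properties. Second, $\hat\xi(C_N)/N^d\to\rho$ almost surely, by the
ergodic theorem. Third, the Palm distribution is the probability measure on
$\Nn_0$ defined by Campbell's formula
\begin{equation}\label{eq-Campbell}
\EE_{\Pp}\sum_{x\in\hat\xi}F(x,S_x\xi)
\;=\;\rho\int_{\RR^d}dx\;\EE_{\Pp_0}F(x,\xi)\;,
\qquad F\geq0\text{ measurable.}
\end{equation}
The following consequences are well known. Statement (i) is Neveu's exchange
formula.

\begin{lemma}\label{lem-Palm}
{\rm (i)} For measurable $F\geq0$,
$$
\EE_{\Pp_0}\sum_{x\in\hat\xi}F(\xi,x)\;=\;
\EE_{\Pp_0}\sum_{x\in\hat\xi}F(S_x\xi,-x)\;.
$$
{\rm (ii)} If $\rho_2<\infty$, then
$\EE_{\Pp_0}\sum_{x\in\hat\xi}(1+|x|^2)\,e^{-|x|}<\infty$.

\smallskip

\noindent{\rm (iii)} Let $A\subset\Nn_0$ be measurable. If, $\Pp_0$-a.s.,
$\chi_A(S_x\xi)=\chi_A(\xi)$ for all $x\in\hat\xi$, then
$\Pp_0(A)\in\{0,1\}$.
\end{lemma}

From now on $\rho_2<\infty$. The total rates
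$\lambda_x(\xi)=\sum_{y\in\hat\xi}c_{x,y}(\xi)$ are at most
$e^{|x|}\sum_{y\in\hat\xi}e^{-|y|}$. By (ii), they are $\Pp_0$-a.s.\ all
finite, and $\EE_{\Pp_0}(\lambda_0)<\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variational formula}\label{sec-var}

For a function $f$ on $\Nn_0$ and $x\in\hat\xi$, write
$\nabla f(\xi,x)=f(S_x\xi)-f(\xi)$. In this section we prove the following
version of \cite[Theorem~2]{FSS}.

\begin{theo}\label{theo-var}
The assertions of Theorem~{\rm\ref{theo-Mott}(i)} hold, and
\begin{equation}\label{eq-var}
(a\cdot Da)\;=\;\inf_f\;\EE_{\Pp_0}\sum_{x\in\hat\xi}c_{0,x}(\xi)\,
\bigl(a\cdot x+\nabla f(\xi,x)\bigr)^2\;,\qquad a\in\RR^d\;,
\end{equation}
where $f$ ranges over the bounded measurable functions on $\Nn_0$.
\end{theo}

\subsection{The environment viewed from the particle}

Let $\PP(d\xi,dX)=\Pp_0(d\xi)\,\PP_0^\xi(dX)$ be the joint law of the
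environment and the walk. For the moment, the walk is defined only up to its
explosion time $\zeta$. Put $\xi_t=S_{X_t}\xi$. By \eqref{eq-cov}, this is a
Markov process on $\Nn_0$. Given $T>0$, define on $\{T<\zeta\}$ the reversed
path
$$
X^*_t\;=\;X_{(T-t)-}-X_T\;,\qquad 0\leq t\leq T\;,
$$
with the convention $X_{0-}=0$. It starts at the origin and moves on the
points of $\xi_T$.

\begin{prop}\label{prop-env}
Under $\PP$, one has $\zeta=\infty$ almost surely. For each $T>0$, the pairs
$(\xi_T,X^*)$ and $(\xi,(X_t)_{t\leq T})$ have the same law. The process
$(\xi_t)_{t\geq0}$ is stationary and ergodic.
\end{prop}

\begin{proof}
Fix $\xi$. The event that during $[0,T]$ the walk visits exactly
$0=x_0,x_1,\dots,x_n$, in this order, has density
$$
\prod_{i=1}^n c_{x_{i-1},x_i}(\xi)\;
\exp\Bigl(-\int_0^T\lambda_{X_s}(\xi)\,ds\Bigr)
$$
with respect to Lebesgue measure on the $n$ jump times. By \eqref{eq-cov}, the
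reversed path has the same density in the environment $S_{x_n}\xi$. Let
$\Phi\geq0$ be a measurable function of an environment and a path on $[0,T]$,
and put
$F(\xi,x)=\EE_{\PP_0^\xi}\bigl(\Phi(\xi,X)\,\chi(T<\zeta,\,X_T=x)\bigr)$.
The equality of the densities says that
$$
\EE_{\PP_0^\xi}\bigl(\Phi(\xi_T,X^*)\,\chi(T<\zeta,\,X_T=x)\bigr)
\;=\;F(S_x\xi,-x)\;.
$$
Summing over $x\in\hat\xi$ and applying Lemma~\ref{lem-Palm}(i), we get
\begin{equation}\label{eq-rev}
\EE_\PP\bigl(\Phi(\xi_T,X^*)\,\chi(T<\zeta)\bigr)
\;=\;\EE_\PP\bigl(\Phi(\xi,X)\,\chi(T<\zeta)\bigr)\;.
\end{equation}
The choice $\Phi(\xi,X)=\lambda_0(\xi)$ shows that the expected number of
jumps before time $T\wedge\zeta$ is
$$
\int_0^T\EE_\PP\bigl(\lambda_0(\xi_t)\,\chi(t<\zeta)\bigr)\,dt
\;\leq\;T\,\EE_{\Pp_0}(\lambda_0)\;<\;\infty\;.
$$
Hence $\zeta=\infty$ almost surely, and \eqref{eq-rev} is the asserted
equality in law. In particular $\xi_T$ has law $\Pp_0$, which gives
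stationarity.

A stationary Markov process is ergodic if every measurable set $A$ with
$\chi_A(\xi_1)=\chi_A(\xi_0)$ a.s.\ has probability $0$ or $1$
\cite[Chapter~IV]{Ros}. Since $\PP_0^\xi(X_1=x)>0$ for every $x\in\hat\xi$,
Lemma~\ref{lem-Palm}(iii) applies to any such set.
\end{proof}

\subsection{A maximal inequality}

Consider the functions $u(\xi,x)$ of $\xi\in\Nn_0$ and $x\in\hat\xi$ which are
square integrable for the scalar product
$$
\langle u,u'\rangle\;=\;\EE_{\Pp_0}\sum_{x\in\hat\xi}c_{0,x}(\xi)\,
u(\xi,x)\,u'(\xi,x)\;.
$$
The underlying measure has finite mass $\EE_{\Pp_0}(\lambda_0)$. By
Lemma~\ref{lem-Palm}(i) and \eqref{eq-cov}, it is invariant under the
involution $(\xi,x)\mapsto(S_x\xi,-x)$. The antisymmetric functions, namely
those with $u(S_x\xi,-x)=-u(\xi,x)$, thus form a Hilbert space $\Hh$, whose
norm we denote by $\|\cdot\|$. For $u\in\Hh$ set
$$
\dv u(\xi)=\sum_{x\in\hat\xi}c_{0,x}(\xi)\,u(\xi,x)\;,\qquad
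A^u_t=\sum_{s\leq t\,:\,X_s\neq X_{s-}}u(\xi_{s-},X_s-X_{s-})\;.
$$
By the Cauchy--Schwarz inequality, $\sum_xc_{0,x}|u(\cdot,x)|$ is
$\Pp_0$-integrable. Stationarity and the compensation formula for sums over
the jumps of a Markov chain then show that
\begin{equation}\label{eq-mart}
M^u_t\;=\;A^u_t-\int_0^t\dv u(\xi_s)\,ds
\end{equation}
is a square integrable martingale, both under $\PP$ and under $\PP_0^\xi$ for
almost every $\xi$. Its predictable quadratic variation and its variance are
\begin{equation}\label{eq-bracket}
\langle M^u\rangle_t=\int_0^t\sum_{x\in\hat\xi_s}c_{0,x}(\xi_s)\,
u(\xi_s,x)^2\,ds\;,\qquad
\EE_\PP\bigl((M_t^u)^2\bigr)=t\,\|u\|^2\;.
\end{equation}

\begin{prop}\label{prop-max}
For all $u\in\Hh$ and $T>0$,
$$
\Bigl\|\,\sup_{t\leq T}|A^u_t|\,\Bigr\|_{L^2(\PP)}
\;\leq\;\tfrac52\,\sqrt T\,\|u\|\;.
$$
\end{prop}

\begin{proof}
Let $M^*$ be the process \eqref{eq-mart} computed from $(\xi_T,X^*)$ in place
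of $(\xi,X)$. By Proposition~\ref{prop-env}, it has the same law as $M^u$ on
$[0,T]$. Reversal changes the sign of the contribution of each jump, because
$u$ is antisymmetric, and it does not change the sign of the time integral.
Hence, whenever $t\in[0,T]$ is not a jump time,
$$
M^*_T-M^*_{T-t}\;=\;-A^u_t-\int_0^t\dv u(\xi_s)\,ds\;.
$$
Subtracting this from \eqref{eq-mart} gives $2A^u_t=M^u_t-M^*_T+M^*_{T-t}$.
The jump times can be omitted from the supremum, since $A^u$ is
right-continuous and $T$ is almost surely not one of them. By Doob's
inequality and \eqref{eq-bracket}, the suprema of the three terms have
$L^2$-norms at most $2$, $1$ and $2$ times $\sqrt T\|u\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo-var}}

Let $\Gg\subset\Hh$ be the closure of the space of gradients $\nabla f$ of
bounded measurable functions. The coordinate functions $(\xi,x)\mapsto x^{(i)}$
belong to $\Hh$ by Lemma~\ref{lem-Palm}(ii). Decompose them as
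$$
x^{(i)}\;=\;v_i+w_i\;,\qquad v_i\in\Gg^\perp\;,\quad w_i\in\Gg\;,
$$
put $v=(v_1,\dots,v_d)$, and \emph{define} $D_{ij}=\langle v_i,v_j\rangle$.
Then $(a\cdot Da)$ is the squared distance from $a\cdot x$ to $\Gg$, which is
\eqref{eq-var}. It remains to prove \eqref{eq-D} and \eqref{eq-IP} for this
matrix.

For bounded $f$, Lemma~\ref{lem-Palm}(i) and antisymmetry give
$0=\langle v_i,\nabla f\rangle=-2\,\EE_{\Pp_0}(f\dv v_i)$. So $\dv v_i=0$
almost surely, and $M=(A^{v_1},\dots,A^{v_d})$ is a martingale with
$\EE_\PP((a\cdot M_t)^2)=t\,(a\cdot Da)$. The $i$th coordinate of $X-M$ is
$A^{w_i}$. The sum $A^{\nabla f}_t$ telescopes to $f(\xi_t)-f(\xi_0)$, so
Proposition~\ref{prop-max} yields
$$
\Bigl\|\,\sup_{t\leq T}|A_t^{w_i}|\,\Bigr\|_{L^2(\PP)}
\;\leq\;2\,\|f\|_\infty+\tfrac52\,\sqrt T\,\|w_i-\nabla f\|\;.
$$
Divide by $\sqrt T$, let $T\to\infty$, and then let $\nabla f\to w_i$. The
result is
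\begin{equation}\label{eq-approx}
\lim_{T\to\infty}\;\frac1T\;\EE_\PP\Bigl(\,\sup_{t\leq T}|X_t-M_t|^2\Bigr)
\;=\;0\;,
\end{equation}
and \eqref{eq-D} follows.

Next we use the martingale central limit theorem
\cite[Theorem~VIII.3.22]{JS}. It states that square integrable martingales
$M^\varepsilon$ starting at $0$ converge in law to $W_D$ in the Skorohod space
if two conditions hold in probability for all $t,\eta>0$: the matrix of
predictable covariations at time $t$ tends to $tD$, and the compensator of
$\sum_{s\leq t}|\Delta M_s^\varepsilon|^2\chi(|\Delta M_s^\varepsilon|>\eta)$
tends to $0$. For $M^\varepsilon_t=\varepsilon M_{t/\varepsilon^2}$, these
quantities are
$$
\varepsilon^2\!\int_0^{t/\varepsilon^2}\!\sum_{x\in\hat\xi_s}c_{0,x}(\xi_s)\,
(v_iv_j)(\xi_s,x)\,ds\;,\qquad
\varepsilon^2\!\int_0^{t/\varepsilon^2}\!\sum_{x\in\hat\xi_s}c_{0,x}(\xi_s)\,
\bigl(|v|^2\chi(\varepsilon|v|>\eta)\bigr)(\xi_s,x)\,ds\;.
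$$
By Proposition~\ref{prop-env} and Birkhoff's theorem, the first tends
$\PP$-a.s.\ to $tD_{ij}$. For the same reason, the upper limit of the second
is $\PP$-a.s.\ at most $t\,\EE_{\Pp_0}\sum_xc_{0,x}|v|^2\chi(|v|>k)$ for every
$k\in\NN$, and so it is zero. Thus, for $\Pp_0$-almost every $\xi$,
$M^\varepsilon$ converges in law to $W_D$ under $\PP_0^\xi$.

Finally, by \eqref{eq-approx}, every sequence $\varepsilon\to0$ has a
subsequence along which, for $\Pp_0$-almost every $\xi$,
$$
\EE_{\PP_0^\xi}\Bigl(\,\sup_{t\leq T}
|\varepsilon X_{t/\varepsilon^2}-M^\varepsilon_t|^2\Bigr)\;\to\;0
\qquad\text{for all }T\in\NN\;.
$$
Along this subsequence the limit in \eqref{eq-IP} holds $\Pp_0$-almost surely.
This proves convergence in probability. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bound by a stationary flow}\label{sec-flow}

Let $d\geq2$, and fix an integer $L\geq1$ and an energy $0<E_c\leq1$. The cubes
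$$
B_z\;=\;2Lz+C_L\;,\qquad z\in\ZZ^d\;,
$$
are disjoint. Call the site $z$ \emph{good} if $B_z$ contains a point
$x\in\hat\xi$ with $|E_x|\leq E_c$, and \emph{bad} otherwise. In this section
$\xi$ has the stationary law $\Pp$.

\begin{prop}\label{prop-bound}
Suppose that
\begin{equation}\label{eq-Peierls}
\Pp(\text{all sites of $\Lambda$ are bad})\;\leq\;2^{-16|\Lambda|}
\qquad\text{for every finite }\Lambda\subset\ZZ^d\;.
\end{equation}
Then
\begin{equation}\label{eq-bound}
D\;\geq\;\frac{4}{13\,d\,\rho}\;L^{2-d}\,
\exp\bigl(-\sqrt{d+8}\;L-4\beta E_c\bigr)\;{\bf 1}_d\;.
\end{equation}
\end{prop}

We identify $\ZZ^2$ with the sublattice of $\ZZ^d$ spanned by the first two
basis vectors $e_1,e_2$. Since the flow is stationary, it is enough to
describe the currents $J_1$ and $J_2$ which it sends from $0$ to $e_1$ and
from $0$ to $e_2$. Property (c) below is the weak form of the vanishing of its
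divergence.

\begin{lemma}\label{lem-flow}
Under \eqref{eq-Peierls}, there are random variables $J_1,J_2$ on $(\Nn,\Pp)$
such that:

\smallskip

\noindent{\rm (a)} almost surely, $J_i=0$ unless both $0$ and $e_i$ are good;

\smallskip

\noindent{\rm (b)} $\EE_\Pp(J_1)=1$, $\;\EE_\Pp(J_2)=0$ and
$\EE_\Pp(J_1^2+J_2^2)\leq13$;

\smallskip

\noindent{\rm (c)} if $G$ is a bounded measurable function on $\Nn$ and
$G_z=G\circ S_{2Lz}$, then
$$
\EE_\Pp\bigl(J_1\,(G_{e_1}-G_0)+J_2\,(G_{e_2}-G_0)\bigr)\;=\;0\;.
$$
\end{lemma}

\begin{proof}
Call an edge of $\ZZ^2$ \emph{closed} if it has a bad endpoint. Join two of
the faces $Q_z=z+[0,1]^2$, $z\in\ZZ^2$, if they share a closed edge, and call
the connected components \emph{clusters}. Define
$$
g_z\;=\;\sup\bigl\{w^{(2)}-z^{(2)}\;:\;Q_w\text{ is in the cluster of }Q_z\bigr\}
\;\geq\;0\;.
$$
This field is stationary, because $g_z=g_0\circ S_{2Lz}$.

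If $g_0\geq n$, some self-avoiding path of $n$ steps starting at the face
$Q_0$ crosses only closed edges. There are at most $4^n$ paths, and at most
$2^n$ ways to select one endpoint of each of the $n$ distinct edges crossed. A
site belongs to four edges, so each selection contains at least $n/4$ distinct
sites. For some path and some selection, all selected sites are bad. Hence
\eqref{eq-Peierls} gives
$$
\Pp(g_0\geq n)\;\leq\;8^n\,2^{-4n}\;=\;2^{-n}\;,\qquad
\EE_\Pp(g_0^2)\;\leq\;\sum_{n\geq1}(2n-1)\,2^{-n}\;=\;3\;.
$$
Now set
\begin{equation}\label{eq-flow}
J_1\;=\;1+g_0-g_{-e_2}\;,\qquad J_2\;=\;g_{-e_1}-g_0\;.
\end{equation}

If the edge $\{0,e_1\}$ is closed, then $Q_0$ and $Q_{-e_2}$ lie in the same
cluster, so $g_{-e_2}=g_0+1$. If $\{0,e_2\}$ is closed, then $Q_0$ and
$Q_{-e_1}$ lie in the same cluster, so $g_{-e_1}=g_0$. This proves (a). Each
difference $g_z-g_w$ has mean zero, and its second moment is at most
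$\EE_\Pp(g_z^2+g_w^2)\leq6$ because $g_zg_w\geq0$. This proves (b). Finally,
put $\theta=g_{-e_1}+g_{-e_2}-g_0-g_{-e_1-e_2}$. By stationarity,
$$
\EE_\Pp\bigl(J_1(G_{e_1}-G_0)\bigr)=\EE_\Pp(\theta\,G_0)\;,\qquad
\EE_\Pp\bigl(J_2(G_{e_2}-G_0)\bigr)=-\EE_\Pp(\theta\,G_0)\;,
$$
which proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop-bound}}]
Fix $a\in\RR^d$ and a bounded measurable $f$, and let $I$ be the expectation
on the right of \eqref{eq-var}. Consider the potential
$U(x)=a\cdot x+f(S_x\xi)$, $x\in\hat\xi$. By \eqref{eq-cov} and
\eqref{eq-Campbell},
\begin{equation}\label{eq-energy}
\EE_\Pp\sum_{x\in\hat\xi\cap B_0}\;\sum_{y\in\hat\xi}c_{x,y}(\xi)\,
\bigl(U(y)-U(x)\bigr)^2\;=\;\rho\,L^d\,I\;.
\end{equation}
For a good site $z$, let $x_z$ be the lexicographically first point of
$\hat\xi\cap B_z$ with energy in $[-E_c,E_c]$, and put
$$
G_z\;=\;U(x_z)-2L\,a\cdot z\;=\;a\cdot(x_z-2Lz)+f(S_{x_z}\xi)\;.
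$$
For a bad site put $G_z=0$. Then $G_0$ is bounded and $G_z=G_0\circ S_{2Lz}$.

For $i=1,2$, let $V_i=2La^{(i)}+G_{e_i}-G_0$, and let $\chi_i$ be the
indicator of the event that $0$ and $e_i$ are both good. On this event
$V_i=U(x_{e_i})-U(x_0)$ and $|x_{e_i}-x_0|\leq\sqrt{d+8}\,L$, so that
$$
c_{x_0,x_{e_i}}(\xi)\;\geq\;c_*\;:=\;
\exp\bigl(-\sqrt{d+8}\;L-4\beta E_c\bigr)\;.
$$
Keeping only the pairs $(x_0,x_{e_1})$ and $(x_0,x_{e_2})$ in
\eqref{eq-energy}, we obtain
$$
c_*\,\EE_\Pp\bigl(\chi_1V_1^2+\chi_2V_2^2\bigr)\;\leq\;\rho\,L^d\,I\;.
$$
On the other hand, Lemma~\ref{lem-flow} and the Cauchy--Schwarz inequality give
$$
\bigl(2La^{(1)}\bigr)^2\;=\;\bigl(\EE_\Pp(J_1V_1+J_2V_2)\bigr)^2
\;\leq\;13\;\EE_\Pp\bigl(\chi_1V_1^2+\chi_2V_2^2\bigr)\;.
$$
Combining the two and taking the infimum over $f$, we find
$$
(a\cdot Da)\;\geq\;\frac{4}{13\rho}\;c_*\,L^{2-d}\,\bigl(a^{(1)}\bigr)^2\;.
$$
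Any ordered pair of distinct basis vectors can play the role of $(e_1,e_2)$,
so the same bound holds with each coordinate of $a$ in place of $a^{(1)}$. The
average of these $d$ bounds is \eqref{eq-bound}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates on bad cubes}\label{sec-perc}

\subsection{The Peierls condition}

The hypotheses (H1) and (H2) enter only through the next lemma. Of the decay
of $h$, we use only that $r^{2d-1}h(r)\to0$ as $r\to\infty$.

\begin{lemma}\label{lem-bad}
Assume {\rm (H1)} or {\rm (H2)}. There is $K>0$, depending only on $\hat\Pp$,
such that \eqref{eq-Peierls} holds whenever $\nu([-E_c,E_c])\,L^d\geq K$.
\end{lemma}

\begin{proof}
Let $p=\nu([-E_c,E_c])$. Since $L^d\geq pL^d\geq K$, a large $K$ forces $L$ to
be large. Given $\hat\xi$, the sites are bad independently of each other, with
probabilities
$$
Y_z\;=\;(1-p)^{\hat\xi(B_z)}\;\leq\;e^{-p\,\hat\xi(B_z)}\;,
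$$
where $0^0=1$. The left side of \eqref{eq-Peierls} therefore equals
$\EE_{\hat\Pp}\prod_{z\in\Lambda}Y_z$.

Under (H1) and for $L\geq N_0$, stationarity gives $Y_z\leq e^{-\rho'K}$
almost surely. This is at most $2^{-16}$ for large $K$.

Under (H2), take $r_1=L$ and $r_2=2L$, apply the mixing bound to the events
$\{Y_0>s\}\in\Ff_{C_L}$, and integrate over $s\in(0,1)$. Almost surely,
\begin{align*}
\EE_{\hat\Pp}\bigl(Y_0\,\big|\,\Ff_{\RR^d\setminus C_{2L}}\bigr)
&\;\leq\;\EE_{\hat\Pp}(Y_0)+L^d(2L)^{d-1}h(L)\\
&\;\leq\;e^{-\rho K/2}+\hat\Pp\bigl(\hat\xi(C_L)<\tfrac12\rho L^d\bigr)
+L^d(2L)^{d-1}h(L)\;.
\end{align*}
The last two terms tend to $0$ as $L\to\infty$, the first of them by the
ergodic theorem. So the right side is at most $2^{-16}$ for large $K$. For
$z\neq0$ the cube $B_z$ lies outside $C_{2L}$, and thus $Y_z$ is
$\Ff_{\RR^d\setminus C_{2L}}$-measurable. By stationarity it follows that, for
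any $w\in\Lambda$,
$$
\EE_{\hat\Pp}\prod_{z\in\Lambda}Y_z\;\leq\;
2^{-16}\;\EE_{\hat\Pp}\prod_{z\in\Lambda\setminus\{w\}}Y_z\;.
$$
Induction on $|\Lambda|$ gives \eqref{eq-Peierls}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo-Mott}(ii)}

For $\beta\geq1$ choose
$$
E_c\;=\;\beta^{-\frac{d}{\alpha+1+d}}\;,\qquad
L\;=\;\bigl\lceil(K/c_0)^{1/d}\,\beta^\gamma\bigr\rceil\;.
$$
By \eqref{eq-nu}, $\nu([-E_c,E_c])L^d\geq c_0\beta^{-d\gamma}L^d\geq K$. Hence
Lemma~\ref{lem-bad} and Proposition~\ref{prop-bound} apply. Moreover,
$\beta E_c=\beta^\gamma$ and $L\leq b\,\beta^\gamma$ with
$b=1+(K/c_0)^{1/d}$. Inserting this in \eqref{eq-bound} gives \eqref{eq-Mott}
for $\beta\geq1$, with
$$
c_1\;=\;\frac{4\,b^{2-d}}{13\,d\,\rho}\;,\qquad c_2\;=\;4+b\,\sqrt{d+8}\;.
$$
By \eqref{eq-var}, $D$ is non-increasing in $\beta$. If $\beta_0<1$, the bound
therefore extends to $\beta_0\leq\beta\leq1$ after decreasing $c_1$. \qed

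%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Proof of Lemma~\ref{lem-Palm}}\label{app-Palm}

(i) We compute
$\EE_\Pp\sum_{y,z\in\hat\xi}\chi(y\in C_1)\,F(S_y\xi,z-y)$ in two ways.
Applying \eqref{eq-Campbell} to the sum over $y$ gives
$\rho\,\EE_{\Pp_0}\sum_xF(\xi,x)$. Writing $y=z+x$ and applying
\eqref{eq-Campbell} to the sum over $z$ gives
$$
\rho\int_{\RR^d}dz\;\EE_{\Pp_0}\sum_{x\in\hat\xi}\chi(z+x\in C_1)\,F(S_x\xi,-x)
\;=\;\rho\;\EE_{\Pp_0}\sum_{x\in\hat\xi}F(S_x\xi,-x)\;.
$$

\noindent(ii) By \eqref{eq-Campbell}, the expectation equals
$\rho^{-1}\EE_\Pp\sum_{y\in\hat\xi\cap C_1}\sum_{z\in\hat\xi}
(1+|z-y|^2)e^{-|z-y|}$. Up to a constant factor, this is at most
$$
\sum_{k\in\ZZ^d}(1+|k|^2)\,e^{-|k|}\;
\EE_\Pp\bigl(\hat\xi(C_1)\,\hat\xi(C_1+k)\bigr)\;.
$$
Each expectation in the sum is at most $\rho_2$, by the Cauchy--Schwarz
inequality and stationarity.

\medskip

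\noindent(iii) The set
$A'=\{\xi\in\Nn:\sum_{x\in\hat\xi}\chi_A(S_x\xi)>0\}$ is measurable and
translation invariant, so $\Pp(A')\in\{0,1\}$. By hypothesis
$\Pp_0(A)=\Pp_0(A'\cap\Nn_0)$. By \eqref{eq-Campbell}, the latter equals
$\rho^{-1}\EE_\Pp(\hat\xi(C_1)\chi_{A'})$, which is $0$ or $1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
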